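# Sharp Conditions for Inference in Sparse Network Models with Degree Heterogeneity and Homophily

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degree heterogeneity and homophily are commonly modelled by one parameter per node and a regression coefficient. Existing theory for the moment estimator of these parameters needs every degree to be large. We show that inference on the homophily parameter needs no lower bound on the degrees. In the Poisson model with arbitrary degree parameters, the estimator is asymptotically normal with the Cramér–Rao variance as soon as the Fisher information diverges. After bias correction, the same holds in the logistic model when the degree parameters are bounded above. In both cases the condition is necessary, and it allows bounded or vanishing average degrees. We also give a necessary and sufficient condition for uniform consistency of the degree estimates, and a sharp bound on the size of hubs in the logistic model.

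## 1 Introduction

Most observed networks are sparse. A few actors have many links, while a large share have one, two or none. Actors also tend to link to others who resemble them. A method for measuring this second feature, homophily, should therefore allow for degrees that are both small and very unequal.

The standard model for degree heterogeneity is the $\beta$-model. Chatterjee, Diaconis and Sly (2011) proved uniform consistency of its maximum likelihood estimator (MLE) in dense graphs, and Yan and Xu (2013) proved asymptotic normality. Shao et al. (2021) reached densities just above $\log n/n$ with a regularized MLE when the degrees are comparable. Feng et al. (2026) treat sparse graphs by subgraph counting. These results do not involve covariates.

Graham (2017) added homophily to the $\beta$-model and derived the limit law of the joint MLE in dense networks; see Dzemski (2019) and Yan et al. (2019) for directed versions. Yan (2018) developed a moment estimator for general edge weights and allowed the parameters to diverge. In the logistic case, that consistency theorem requires $e^{24\|\beta^*\|_\infty}=o(\sqrt{n/\log n})$. Wang, Zhang and Yan (2022) weakened the conditions, but their bounds still need a density above $n^{-1/2}$, up to logarithms. Yan, Li and Zhang (2026) study a penalized likelihood with slowly diverging degree parameters. All of these analyses rest on estimating every degree parameter consistently, and Graham (2020) remarks that it appears impossible to accommodate sparse limits for the joint MLE.

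Sparse networks have instead been handled by other methods. These condition on tetrads [Graham (2017)], assume that most degree parameters are equal [Stein, Feng and Leng (2020)], or assume Gaussian random effects [Gao, Li and Zheng (2026)]. The last paper obtains efficient estimation at densities $n^{-\alpha}$ with $\alpha<1$.

This paper makes four contributions, all for the moment estimator of Yan (2018).

First, we prove consistency and an asymptotic representation for the homophily estimator with no lower bound on any degree parameter. Let $\lambda_n$ be the smallest eigenvalue of the information for the homophily parameter. With bounded covariates and coefficients, $\lambda_n\to\infty$ suffices in the Poisson model, and also in the logistic model if $\max_i\beta_i^*$ is bounded above. No estimator can do with less. For nondegenerate covariates, the condition says only that the expected number of edges diverges.

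Second, in the same two settings, the degree estimates are uniformly consistent if and only if $\sum_i e^{-t\,\mathbb E d_i}\to0$ for every $t>0$.

Third, in the logistic model we allow hubs with $e^{2\max_i\beta_i^*}=o(\lambda_n)$, and show that $o$ cannot be replaced by $O$.

Finally, for arbitrary monotone mean functions we give a consistency result that reaches densities just above $\log n/n$ when the edges are comparable.

Several ideas come from earlier work. Profiling out the degree parameters follows Graham (2017) and Yan (2018), and the diagonal approximation of the inverse Jacobian follows Yan, Zhao and Qin (2015). The Poisson model is known to have no first-order incidental parameter bias in dense two-way panels [Fernández-Val and Weidner (2016)]. The closeness of logistic and Poisson regression for rare events is also known [Wang (2020), Graham (2024)]. The Poisson degree equations are a matrix scaling problem, and comparably small errors occur in entropic optimal transport [del Barrio et al. (2022)]. Our main step is to expand in $e^{\beta_i}$ rather than in $\beta_i$. This expansion remains accurate at nodes whose parameters cannot be estimated.

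Sections 2 and 3 describe the model and the estimator. Section 4 states the general results, and Section 5 applies them to the logistic and Poisson models. Section 6 discusses what remains open. All proofs are in Section 7.

## 2 Model

Consider an undirected graph on $n\ge3$ nodes without self-loops. Each pair has a weight $a_{ij}=a_{ji}$ and a nonrandom covariate $z_{ij}=z_{ji}\in\mathbb R^p$, with $p$ fixed. The degree of node $i$ is $d_i=\sum_{j\ne i}a_{ij}$. The weights are independent, and
$$
\mathbb E a_{ij}=\mu(\pi_{ij}),\qquad \pi_{ij}=\beta_i+\beta_j+z_{ij}^\top\gamma, \tag{1}
$$
where $\mu$ is a known increasing function. The true values $\beta^*,\gamma^*$ and the covariates may change with $n$.

**Example 1** (Logistic model). The weight $a_{ij}$ is Bernoulli and $\mu(\pi)=e^\pi/(1+e^\pi)$.

**Example 2** (Poisson model). The weight $a_{ij}$ is Poisson and $\mu(\pi)=e^\pi$.

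## 3 Estimation

The moment equations are
$$
d_i=\sum_{j\ne i}\mu(\pi_{ij})\quad(1\le i\le n),\qquad \sum_{j<i}z_{ij}\{a_{ij}-\mu(\pi_{ij})\}=0. \tag{2}
$$
In both examples they are the likelihood equations, and they have no finite solution if some node is isolated. We follow common practice, including the data analysis of Yan (2018): set $\hat\beta_i=-\infty$ when $d_i=0$, and solve (2) on the remaining nodes. The result is the moment estimator $(\hat\beta,\hat\gamma)$. Our proofs account for this data-dependent deletion.

Let $\Psi'=\mu$. Then (2) gives the stationary points of the concave function $\sum_{j<i}\{a_{ij}\pi_{ij}-\Psi(\pi_{ij})\}$. Hence a solution with nonsingular Jacobian is the only solution. The same holds for the degree equations alone when $\gamma$ is fixed.

## 4 Asymptotic properties

We write $\|\cdot\|$ for the Euclidean norm. A sum without indices runs over the pairs $j<i$. Let $T_{ij}\in\mathbb R^n$ be the indicator vector of $\{i,j\}$, and put
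$$
\bar d_i=\mathbb Ed_i,\quad \xi_{ij}=a_{ij}-\mathbb Ea_{ij},\quad \eta_i=d_i-\bar d_i,\quad w_{ij}=\mu'(\pi^*_{ij}),\quad v_i=\sum_{j\ne i}w_{ij},
$$
$$
V=\sum w_{ij}T_{ij}T_{ij}^\top,\qquad \tilde z_{ij}=z_{ij}-\Big(\sum_{l<k} w_{kl}z_{kl}T_{kl}^\top\Big)V^{-1}T_{ij},\qquad H=\sum w_{ij}\tilde z_{ij}\tilde z_{ij}^\top .
$$
Thus $\tilde z$ is a weighted least squares residual. We have $\sum_{j\ne i}w_{ij}\tilde z_{ij}=0$ and
$$
\phi^\top H\phi=\min_{u\in\mathbb R^n}\sum w_{ij}(\phi^\top z_{ij}+u_i+u_j)^2,\qquad\phi\in\mathbb R^p. \tag{3}
$$
Let $\lambda_n$ be the smallest eigenvalue of $H$. In both examples, $H^{-1}$ is the $\gamma$-block of the inverse Fisher information. A hat denotes evaluation at $(\hat\beta,\hat\gamma)$ on the non-isolated nodes. Define
$$
\theta_i=e^{\beta_i^*},\qquad \theta_{\max}=\max_i\theta_i,\qquad s=\sum_i\theta_i,\qquad \tau=\sum_i\theta_i^2 .
$$
In the following conditions, $L\ge1$ is a fixed constant.

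**Condition 1.** We have $a_{ij}\ge0$, $\|z_{ij}\|\le L$ and $\|\gamma^*\|\le L$. Moreover $\mu(\pi)=\Lambda(e^\pi)$ for a fixed $\Lambda\in C^3[0,\infty)$ with
$$
\Lambda(0)=0,\qquad 0<\Lambda'\le L,\qquad (1+t)|\Lambda''(t)|+(1+t)^2|\Lambda'''(t)|\le L\Lambda'(t).
$$

The examples have $\Lambda(t)=t/(1+t)$ and $\Lambda(t)=t$. We set $\chi=0$ if $\Lambda$ is linear and $\chi=1$ otherwise.

**Condition 2.** $\log\mathbb E e^{t\xi_{ij}}\le Lw_{ij}t^2$ for $|t|\le1/L$.

**Condition 3.** If $\chi=1$, then $\sum_j\theta_j1\{\theta_j\theta_{\max}\le L\}\ge s/L$.

Condition 3 prevents the largest node from being saturated. It holds automatically, for a suitable $L$, when $\max_i\beta_i^*$ is bounded above. None of the conditions bounds $\beta_i^*$ from below.

### 4.1 Consistency

The main assumption is
$$
\rho_n:=\frac{1+\chi\theta_{\max}}{\sqrt{\lambda_n}}\longrightarrow0. \tag{4}
$$
The size of the bias will be governed by $b_n=\chi\min\{\theta_{\max},\ \tau/\sqrt{\lambda_n}\}$.

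**Theorem 1.** *Assume Conditions 1–3 and (4).*

*(a) With probability tending to one, the moment estimator exists and is unique. Moreover,*
$$
\|\hat\gamma-\gamma^*\|=O_p\big((1+b_n)/\sqrt{\lambda_n}\big)=o_p(1).
$$

*(b) We have $\|\hat\beta-\beta^*\|_\infty=o_p(1)$ if*
$$
\sum_{i=1}^n e^{-t\bar d_i}\to0\quad\text{for every }t>0. \tag{5}
$$

*(c) If $\min_i\bar d_i/\log n\to\infty$, then*
$$
\max_i\frac{|\hat\beta_i-\beta_i^*|}{(\log n/\bar d_i)^{1/2}+\rho_n}=O_p(1).
$$

**Remark 1.** Let $m_n=\sum\mathbb Ea_{ij}$. When $\chi=1$, the hypotheses give $\bar d_i\asymp s\theta_i$ and $m_n\asymp s^2$ (Lemma 1). Call the covariates nondegenerate if $\lambda_n\asymp s^2$. Then (4) amounts to $m_n\to\infty$ and $\max_i\bar d_i=o(m_n)$.

For example, let $\theta_{\max}=O(1)$ and $s\to\infty$. Let $z_{ij}$ indicate that $i$ and $j$ belong to the same one of two groups, each carrying a fixed share of $s$. For $i,j$ in one group and $k,l$ in the other, $\tilde z_{ij}+\tilde z_{kl}-\tilde z_{ik}-\tilde z_{jl}=2$. Squaring and averaging with weights $\theta_i\theta_j\theta_k\theta_l$ gives $\lambda_n\asymp s^2$.

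The next result covers other mean functions, growing covariates and large parameters of either sign. It does not use Conditions 1 and 3.

**Proposition 1.** *Assume Condition 2, $\mu\in C^2(\mathbb R)$, $0<b_{n0}\le w_{ij}\le b_{n1}$ and $\|z_{ij}\|\le\kappa_n$. Let $K_n\ge1$ satisfy $|\mu''(\pi)|\le K_nw_{ij}$ whenever $|\pi-\pi_{ij}^*|\le1/K_n$. Put $\Pi_n=(b_{n1}/b_{n0})(1+n\kappa_n\sqrt{b_{n1}/\lambda_n})$. If*
$$
K_n^2\Pi_n^2\log n=o(n\min\{1,b_{n0}\}),
$$
*then with probability tending to one (2) has a unique finite solution, and*
$$
\|\hat\beta-\beta^*\|_\infty+\kappa_n\|\hat\gamma-\gamma^*\|=O_p\Big(\sqrt{\frac{\log n}{nb_{n0}}}\Big).
$$

If $K_n$ and $\kappa_n$ are bounded and $b_{n1}\asymp b_{n0}\asymp\lambda_n/n^2$, the assumption reduces to $nb_{n0}/\log n\to\infty$.

### 4.2 Asymptotic representation

Define
$$
U=\sum\tilde z_{ij}\xi_{ij},\qquad B=\frac12\sum_{i=1}^n\frac{\operatorname{Var}(d_i)}{v_i^2}\sum_{j\ne i}\tilde z_{ij}\,\mu''(\pi_{ij}^*).
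$$
The representations need no assumptions beyond those for consistency.

**Theorem 2.** *Under Conditions 1–3 and (4),*
$$
H^{1/2}(\hat\gamma-\gamma^*)=H^{-1/2}(U-B)+o_p(1+b_n),\qquad \|H^{-1/2}B\|=O(b_n),
$$
*and $H^{-1/2}\hat HH^{-1/2}\to I_p$ in probability.*

**Remark 2.** The bias has the projected form found by Fernández-Val and Weidner (2016) for panels. The expression displayed in Yan (2018) has $z_{ij}$ in place of $\tilde z_{ij}$. The residuals are needed, since adding a constant to all covariates does not change $\hat\gamma$.

**Theorem 3.** *Under Conditions 1–3 and (4), for any sequence of nodes $i$ with $\bar d_i\to\infty$,*
$$
\hat\beta_i-\beta_i^*=\eta_i/v_i+O_p(1/\bar d_i+\rho_n).
$$

Theorem 3 does not require the other degrees to be large.

## 5 Applications

In this section $\|z_{ij}\|$ and $\|\gamma^*\|$ are bounded. In both models $\Psi$ is the log-partition function and $|\mu''|\le\mu'$. Hence, for some $|t'|\le|t|$,
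$$
\log\mathbb Ee^{t\xi_{ij}}=\tfrac12t^2\mu'(\pi_{ij}^*+t'),\qquad e^{-|t|}\le\mu'(\pi+t)/\mu'(\pi)\le e^{|t|}. \tag{6}
$$
This verifies Condition 2.

### 5.1 The logistic model

Define the bias-corrected estimator by
$$
\hat\gamma_{bc}=\hat\gamma+\hat H^{-1}\hat B,\qquad \hat B=\frac12\sum_{i}\frac1{\hat v_i}\sum_{j\ne i}\hat{\tilde z}_{ij}\,\mu''(\hat\pi_{ij}),
$$
where the sums run over non-isolated nodes.

**Corollary 1.** *Suppose that $\max_i\beta_i^*$ is bounded above.*

*(a) If $\lambda_n\to\infty$, then $H^{1/2}(\hat\gamma_{bc}-\gamma^*)\to N(0,I_p)$ in distribution.*

*(b) If $\lambda_n\to\infty$, then $\|\hat\beta-\beta^*\|_\infty=o_p(1)$ if and only if (5) holds.*

*(c) If $\lambda_n\not\to\infty$, there are parameters $(\beta',\gamma')$ with $\|\beta'-\beta^*\|_\infty=O(1)$ and $\|\gamma'-\gamma^*\|=1$ such that no estimator of $\gamma$ is consistent under both parameter sequences.*

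Thus the same Wald intervals, built from $\hat\gamma_{bc}$ and $\hat H$, are valid from dense graphs down to graphs in which almost every node is isolated. Hubs are covered by the next statement.

**Corollary 2.** *Assume Condition 3 and $\lambda_n/(1+\theta_{\max}^2)\to\infty$. Then $\hat\gamma$ is consistent. If also $b_n\to0$, then $H^{1/2}(\hat\gamma-\gamma^*)\to N(0,I_p)$ in distribution, without bias correction.*

For instance, $\theta_i=n^{-1/2}(n/i)^{1/(\alpha-1)}$ gives a power law with exponent $\alpha>2$ and bounded average degree. The nodes $i\ge n/2$ verify Condition 3. With nondegenerate covariates, $\hat\gamma$ is consistent for every $\alpha>2$, and $b_n\to0$ for $\alpha>7/3$.

One might hope that $\lambda_n\to\infty$ alone suffices in the logistic model. It does not. Let $k$ and $N$ be even. Take $k$ hubs with $\theta_i=\sqrt{N/k}$ and $N$ other nodes with $\theta_i=\sqrt{k/N}$. Give half of each class the sign $+1$ and the rest the sign $-1$. Let $z_{ij}$ be the product of the two signs if exactly one of $i,j$ is a hub, and $0$ otherwise. Let $\gamma^*=1$ and $w_0=\mu'(1)$.

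**Proposition 2.** *For $k\le N$, this design satisfies Conditions 1–3, with $\lambda_n=w_0kN$ and $\rho_n\asymp1/k$. If $k\to\infty$ and $k=o(N)$, then*
$$
k(\hat\gamma-\gamma^*)\to\frac{\tanh(1/2)}{2(1+w_0)}\quad\text{in probability}.
$$
*For every sufficiently large fixed $k$, the estimator is inconsistent as $N\to\infty$.*

So the rate in Theorem 1(a) is attained, and (4) cannot be weakened to $\lambda_n\to\infty$ together with $\rho_n=O(1)$.

### 5.2 The Poisson model

Here $\chi=0$. Condition 3 is void, $B=0$, and (4) is just $\lambda_n\to\infty$.

**Corollary 3.** *Let $\beta^*\in\mathbb R^n$ be arbitrary. Then all three parts of Corollary 1 hold in the Poisson model, with $\hat\gamma$ in place of $\hat\gamma_{bc}$.*

## 6 Summary and discussion

The homophily parameter can be estimated at the Cramér–Rao rate even when no degree parameter can be estimated consistently. For bounded covariates and coefficients, our conditions are necessary and sufficient throughout the Poisson model. They are also necessary and sufficient in the logistic model with degree parameters bounded above.

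Three questions remain. Outside Conditions 1 and 3 we have only Proposition 1, whose dependence on $b_{n1}/b_{n0}$ we do not claim to be sharp. When $b_n\to\infty$, Theorem 2 gives the leading bias but not a limit law after correction. Finally, our proofs use independence of the edges, whereas the high-level conditions of Yan (2018) allow some dependence.

## 7 Appendix

### 7.1 Preliminaries

In Sections 7.1–7.4 we assume Conditions 1–3 and (4), and take $n$ large. If $\chi=0$, we also assume $\theta_{\max}\le s/4$; Section 7.5 removes this assumption. Positive constants $c,C$ depend only on $L,\Lambda,p$ and on the number $M$ of Section 7.2. Put
$$
X=\max(1,\theta_{\max}),\quad D_i=s\theta_i,\quad \omega=1+b_n,\quad \epsilon_i=\frac{1+\chi(\theta_i+\tau/s)}{s},\quad\epsilon_{ij}=\epsilon_i+\epsilon_j .
$$
Since $w_{ij}\le C\theta_i\theta_j$, we have $\lambda_n\le C\sum w_{ij}\le Cs^2$. Also $\tau\le s\theta_{\max}$ and $D_i\le s^2$. Therefore
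$$
s\to\infty,\quad \chi X=o(s),\quad \max_i\epsilon_i\le C\rho_n,\quad \omega\le\rho_n\sqrt{\lambda_n},\quad \sum_i\theta_i\epsilon_i=1+\frac{2\chi\tau}s\le C\omega. \tag{7}
$$
Let $\Lambda_{ij}(r)=\Lambda(re^{z_{ij}^\top\gamma})$, with $\gamma=\gamma^*$ unless stated otherwise. For $\|\gamma-\gamma^*\|\le1$, Condition 1 gives
$$
c(1+r)^{-L}\le\Lambda_{ij}'(r)\le C,\qquad (1+r)|\Lambda_{ij}''(r)|+(1+r)^2|\Lambda_{ij}'''(r)|\le C\Lambda'_{ij}(r). \tag{8}
$$

We use the coordinates $x_i=e^{\beta_i}\in[0,\infty)$, in which the fitted degrees are $\Phi_i(x)=\sum_{j\ne i}\Lambda_{ij}(x_ix_j)$. Let $\zeta=L/X$ if $\chi=1$, and $\zeta=\infty$ if $\chi=0$. Define
$$
\sigma_t(x)=\min_{i,k}\sum_{j\ne i,k}x_j1\{x_j\le t\},
$$
$$
\mathcal G_\ell=\{x\ge0:\ \|x\|_1\le\ell s,\ \|x\|_\infty\le\ell X,\ \sigma_{\ell\zeta}(x)\ge s/(2L\ell)\}.
$$
Then $\theta\in\mathcal G_1$. This follows from Condition 3 and (7) if $\chi=1$, and from $\theta_{\max}\le s/4$ if $\chi=0$.

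**Lemma 1.** *Let $x\in\mathcal G_8$ and $\|\gamma-\gamma^*\|\le1$. Evaluate $w_{ij},v_i,V$ at $(x,\gamma)$ on the nodes with $x_i>0$. Then $v_i\asymp\Phi_i(x)\asymp sx_i$, and for all vectors $(g_i)$ and arrays $(g_{ij})$,*
$$
\Big|(V^{-1})_{ij}-\frac{1\{i=j\}}{v_i}\Big|\le\frac C{s^2},\qquad g^\top V^{-1}g\le C\sum_i\frac{g_i^2}{v_i},\qquad \Big\|V^{-1}\sum w_{ij}g_{ij}T_{ij}\Big\|_\infty\le C\max|g_{ij}|.
$$

*Proof.* By (8), $w_{ij}$ and $\Lambda_{ij}(x_ix_j)$ are at most $Cx_ix_j$. They are at least $cx_ix_j$ when $x_j\le8\zeta$, because then $x_ix_j\le64L$ or $\Lambda$ is linear. This proves the first claim.

Write $V=\operatorname{diag}(v)(I+P)$, where $P_{ij}=w_{ij}/v_i$ for $j\neq i$ and $P_{ii}=0$. The matrix $P$ is stochastic, and
$$
\sum_j\min(P_{ij},P_{kj})\ge c\,\sigma_{8\zeta}(x)/s\ge c_0>0 .
$$
Hence $\operatorname{osc}(Pu)\le(1-c_0)\operatorname{osc}(u)$, where $\operatorname{osc}(u)=\max u-\min u$. If $g=(I+P)u$, then $\operatorname{osc}(u)\le2\|g\|_\infty/c_0$. Also $2u=g+(u-Pu)$ and $\|u-Pu\|_\infty\le\operatorname{osc}(u)$. Thus
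$$
\|(I+P)^{-1}\|_\infty\le2/c_0. \tag{9}
$$
The first inequality follows from $V^{-1}-\operatorname{diag}(v)^{-1}=-(I+P)^{-1}P\operatorname{diag}(v)^{-1}$ and $w_{ij}/(v_iv_j)\le C/s^2$. The second holds because the symmetric matrix $\operatorname{diag}(v)^{1/2}V^{-1}\operatorname{diag}(v)^{1/2}$ is similar to $(I+P)^{-1}$. The third is immediate from (9). ∎

In particular, at the true parameters $v_i\asymp\bar d_i\asymp D_i$ and $\|\tilde z_{ij}\|\le C$.

**Lemma 2.** *There is $c_1>0$ with the following property. Let $x\in\mathcal G_2$, $d\in[0,\infty)^n$ and $g=d-\Phi(x)$. If $\|g\|_1<c_1s^2$ and $\|g\|_\infty<c_1sX$, then $\Phi(x')=d$ has a solution $x'\in\mathcal G_4$ with*
$$
|x_i'-x_i|\le C\big(|g_i|/s+x_i\|g\|_1/s^2\big).
$$

*Proof.* If $x_j\le2\zeta$ and $x_j'\ge0$, then $x'_j1\{x'_j\le4\zeta\}\ge x_j-|x_j'-x_j|$. Hence $\mathcal G_4$ contains
$$
\mathcal N=\{x'\ge0:\ \|x'-x\|_1\le s/(8L),\ \|x'-x\|_\infty\le X\}.
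$$
Suppose first that $x$ and $d$ are positive. Starting from $x$, solve $\dot x(t)=\operatorname{diag}(x(t))V(x(t))^{-1}g$, so that $\Phi(x(t))=\Phi(x)+tg$. While the path is in $\mathcal N$, Lemma 1 gives
$$
|\dot x_i(t)|\le C\big(|g_i|/s+x_i(t)\|g\|_1/s^2\big).
$$
Gronwall's inequality gives the asserted bound for $x_i(t)-x_i$ when $t\le1$. For small $c_1$, the path therefore stays within half of both radii of $\mathcal N$. It also stays away from zero, since $x_i(t)\ge c\min\{\Phi_i(x),d_i\}/s$. So it extends to $t=1$.

In general, add $\varepsilon>0$ to every coordinate of the starting point and of $d$, keeping the same set $\mathcal N$. The argument applies for small $\varepsilon$. Take a limit point of the solutions as $\varepsilon\to0$. ∎

Call $Z=s^{-1}\sum g_{ij}\xi_{ij}$ a *standard form* if the $g_{ij}$ are nonrandom and $|g_{ij}|\le C$.

**Lemma 3.** *(a) Let $Y=\sum g_{ij}\xi_{ij}$ with nonrandom $|g_{ij}|\le1$ and $\sum g_{ij}^2w_{ij}\le\nu$. Then, for $q\ge2$,*
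$$
\mathbb P(|Y|>t)\le2e^{-c\min(t^2/\nu,\,t)},\qquad \mathbb E|Y|^q\le C_q(\nu+\nu^{q/2}).
$$

*(b) If $Z$ is standard and $i\ne j$, then*
$$
\mathbb E|Z|^q\le C_q,\qquad \mathbb E(d_iZ^2)+\mathbb E(\eta_i^2Z^2)\le CD_i,\qquad\mathbb E(\eta_i^2\eta_j^2)\le CD_iD_j .
$$

*(c) For a nonrandom symmetric matrix $G$ indexed by pairs of nodes,*
$$
\operatorname{Var}\Big(\sum_{e,e'}G_{ee'}\xi_e\xi_{e'}\Big)\le C\sum_{e,e'}G_{ee'}^2w_ew_{e'}+C\sum_eG_{ee}^2w_e .
$$

*Proof.* Condition 2 gives $\log\mathbb Ee^{tY}\le L\nu t^2$ for $|t|\le1/L$. The tail bound is Chernoff's. For the moments, use $|tY|^q\le C_q(\cosh tY-1)$ with $t=L^{-1}\min(1,\nu^{-1/2})$.

In particular, $\mathbb E\xi_e^2\le Cw_e$ and $\mathbb E|\xi_e|^3+\mathbb E\xi_e^4\le C(w_e+w_e^2)$. By independence, $\mathbb E(\eta_iZ^2)=s^{-2}\sum_{j\ne i}g_{ij}^2\mathbb E\xi_{ij}^3$. Two linear forms with coefficients $g,g'$ satisfy
$$
\mathbb E(Y^2Y'^2)\le3\,\mathbb EY^2\,\mathbb EY'^2+\sum_e g_e^2g_e'^2\,\mathbb E\xi_e^4 .
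$$
Now (b) follows from $s^{-2}(D_i+D_i^2)\le2D_i$ and $w_{ij}+w_{ij}^2\le CD_iD_j$. Part (c) follows by expanding the variance. ∎

### 7.2 The degree equations at $\gamma^*$

Let $k_{ij}=w_{ij}/(\theta_i\theta_j)\le C$ for $i\ne j$, and $k_{ii}=0$. Define
$$
\delta_i^0=\eta_i/v_i,\qquad y_i=\theta_i\delta_i^0,\qquad Z_i=\sum_jk_{ij}y_j,\qquad A_i=|\delta_i^0|+|Z_i|/s .
$$
Since $\theta_i/v_i\asymp1/s$, any sum $\sum_jg_jy_j$ with bounded nonrandom coefficients is standard. For fixed $M\ge1$, let $\Omega$ be the event on which
$$
\|y\|^2\le M,\quad \Big|\sum_jy_j\Big|+\Big|\sum_{j:\theta_j\le\zeta}y_j\Big|\le M,\quad \sum_i(\theta_i+|y_i|)Z_i^2\le Ms,\quad\|y\|_\infty\le Xs^{-1/8}.
$$
By Lemma 3 and $|\eta_i|\le d_i+\bar d_i$, the first three bounds fail with probability $O(1/M)$. The last fails with probability $O(s^{-1/2})$, because $\sum_i\mathbb Ey_i^4\le C(1+\tau)/s^2\le CX/s$. As $M$ is arbitrary, it suffices to prove all statements in probability on $\Omega$. We write $\mathbb E_\Omega Y=\mathbb E(Y1_\Omega)$.

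**Lemma 4.** *On $\Omega$, the equation $\Phi(\check\theta)=d$ has a solution $\check\theta\in\mathcal G_4$. Put $\delta_i=\check\theta_i/\theta_i-1$ and $\delta_i^1=\delta_i-\delta_i^0$. Then, for every standard $Z$,*
$$
|\delta_i|\le C(A_i+\epsilon_i),\qquad \mathbb E_\Omega(\delta_i^1)^2\le C\epsilon_i^2(1+1/D_i),\qquad\mathbb E_\Omega\{|\delta_i^1|(1+|Z|)\}\le C\epsilon_i .
$$

*Proof.* We apply Lemma 2 at the point $x_i=\max(\theta_i+y_i,0)$. Write $x_i=\theta_i+y_i+\vartheta_i$, and put
$$
N_i=\chi\min(|y_i|,\ y_i^2\tau/s).
$$
Then $\sum_iN_i\le M\chi\tau/s=o(s)$.

If $\vartheta_i>0$, then $\theta_i<|y_i|$ and $\vartheta_i\le|y_i|$. Since $d_i\ge0$ and $|\Lambda_{ij}(r)-r\Lambda_{ij}'(r)|\le C\chi r^2$, we also have
$$
\vartheta_i\le\theta_i(\bar d_i-v_i)/v_i\le C\chi\theta_i^2\tau/s .
$$
Hence $0\le\vartheta_i\le CN_i$ for all $i$. It follows that $\|x\|_1\le2s$, $\|x\|_\infty\le2X$ and $\|y\|_1\le Cs$. In particular $|Z_i|\le Cs$.

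For $\theta_j\le\zeta$ we have $x_j1\{x_j\le2\zeta\}\ge\theta_j+y_j-2y_j^2/\zeta$. Therefore
$$
\sigma_{2\zeta}(x)\ge\sigma_\zeta(\theta)-M-2\sqrt M-2M/\zeta=\sigma_\zeta(\theta)-o(s),
$$
and $x\in\mathcal G_2$.

We next bound $g=d-\Phi(x)$. Let
$$
\Delta_{ij}=x_ix_j-\theta_i\theta_j=(x_i-\theta_i)\theta_j+x_i(x_j-\theta_j),
$$
so that $|\Delta_{ij}|\le|y_i|\theta_j+x_i|y_j|$. By (8),
$$
\Phi_i(x)-\bar d_i=\sum_{j\ne i}k_{ij}\Delta_{ij}+O\Big(\chi\sum_{j\ne i}\min(|\Delta_{ij}|,\Delta_{ij}^2)\Big).
$$
The first sum is $\eta_i+x_iZ_i+O(sN_i+\chi x_i\tau/s)$. The remainder is $O(sN_i+\chi x_i^2)$, and $\chi x_i\le\chi(\theta_i+\sqrt M)\le Cs\epsilon_i$. Thus
$$
|g_i|\le C\{sN_i+x_i|Z_i|+sx_i\epsilon_i\}.
$$
On $\Omega$ we have $\sum_ix_iZ_i^2\le Ms$, which gives $\sum_ix_i|Z_i|\le Cs$ and $x_i|Z_i|\le C\sqrt{Xs}$. Also $\sum_ix_i\theta_i\le C(1+\tau)$. Consequently
$$
\|g\|_1\le C(s+\chi\tau)\le Cs^2\min_i\epsilon_i=o(s^2),\qquad\|g\|_\infty=o(sX).
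$$
Lemma 2 now yields $\check\theta$ with $|\check\theta_i-x_i|\le C\{N_i+x_i(|Z_i|/s+\epsilon_i)\}$. Dividing by $\theta_i$,
$$
|\delta_i^1|\le C(1+|\delta_i^0|)(|Z_i|/s+\epsilon_i)+C\min(|\delta_i^0|,\ \epsilon_i\eta_i^2/D_i).
$$
The first assertion follows because $|Z_i|/s+\epsilon_i\le C$. Since $1/s\le\epsilon_i$, the same display gives
$$
|\delta_i^1|\le C\epsilon_i\{(1+|\eta_i|/D_i)(1+|Z_i|)+\eta_i^2/D_i\}.
$$
The two moment bounds follow from Lemma 3, using $|\eta_i|\le d_i+\bar d_i$ for the last. ∎

By Lemma 1, $\check\theta_i\asymp d_i/s$. So $\check\theta$ vanishes exactly at the isolated nodes, and it is unique by Section 3. A check denotes evaluation at $(\check\theta,\gamma^*)$.

### 7.3 Expansion of the fitted values

Put $h_{ij}=\mu''(\pi_{ij}^*)/w_{ij}-1$. This equals $r\Lambda_{ij}''(r)/\Lambda_{ij}'(r)$ at $r=\theta_i\theta_j$, so
$$
|h_{ij}|\le C\chi\min(1,\theta_i\theta_j),\qquad |h_{ij}|/v_i\le C\chi\theta_j/s. \tag{10}
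$$
The next lemma does not require the $\delta_i$ to be small.

**Lemma 5.** *On $\Omega$,*
$$
\check\mu_{ij}-\mathbb Ea_{ij}=w_{ij}\Big[\delta_i+\delta_j+(1+h_{ij})\delta_i\delta_j+\tfrac12h_{ij}\{(\delta_i^0)^2+(\delta_j^0)^2\}\Big]+R_{ij},
$$
$$
\check w_{ij}=w_{ij}(1+\delta_i)(1+\delta_j)+R'_{ij},
$$
*where $\mathbb E_\Omega|R_{ij}|\le Cw_{ij}\epsilon_{ij}^{3/2}$, $\mathbb E_\Omega|R_{ij}'|\le Cw_{ij}\epsilon_{ij}^{1/2}$ and $|R_{ij}'|\le C\check\theta_i\check\theta_j$.*

*Proof.* Drop the subscript $ij$, and put $r=\theta_i\theta_j$, $\bar r=\min(r,1)$ and $\delta=\delta_i+\delta_j+\delta_i\delta_j$. Note that
$$
r/D_i=\theta_j/s\le\epsilon\ \text{ if }\chi=1,\qquad r/(D_iD_j)=s^{-2}\le\epsilon^2 .
$$
If $\chi=0$, both remainders vanish, so assume $\chi=1$. Lemma 3 gives, for $q\ge2$,
$$
\mathbb EA_i^q\le C_q(D_i^{1-q}+D_i^{-q/2}),\qquad\mathbb E(A_i^2A_j^2)\le C/(D_iD_j).
$$
With Lemma 4, this yields
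$$
\bar r\,\mathbb E_\Omega\delta_i^2\le C\epsilon,\qquad\bar r\,\mathbb E_\Omega(\delta_i^1)^2\le C\epsilon^2,\qquad\bar r\,\mathbb E_\Omega(\delta_i^2\delta_j^2)\le C\epsilon^2. \tag{11}
$$
Define $R''=\Lambda_{ij}(r+r\delta)-\Lambda_{ij}(r)-w\delta-\frac12wh\delta^2$. Then
$$
R-R''=\tfrac12wh\big\{2(\delta_i+\delta_j)\delta_i\delta_j+\delta_i^2\delta_j^2+\delta_i^1(2\delta_i-\delta_i^1)+\delta_j^1(2\delta_j-\delta_j^1)\big\}.
$$
By (10), (11) and Cauchy–Schwarz, $\mathbb E_\Omega|R-R''|\le Cw\epsilon^{3/2}$. Also
$$
R'=r(1+\delta)\{\Lambda_{ij}'(r+r\delta)-\Lambda'_{ij}(r)\},
$$
which gives $|R'|\le C\check\theta_i\check\theta_j$. It remains to bound the means of $|R''|$ and $|R'|$.

*Case $r\le1$.* Here $w\ge cr$. By (8),
$$
|R''|\le C\min(|r\delta|^3,|r\delta|^2)\le C(r^3|\delta_i|^3+r^3|\delta_j|^3+r^2\delta_i^2\delta_j^2),\qquad|R'|\le Cr^2(|\delta|+\delta^2).
$$
Moreover $r^2\,\mathbb E_\Omega|\delta_i|^3\le Cr^2(D_i^{-2}+D_i^{-3/2}+\epsilon_i^3)\le C\epsilon^{3/2}$. Together with (11), this gives both bounds.

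*Case $r>1$.* Now $1/D_i$ and $1/D_j$ are at most $\epsilon/r\le1$. Hence $\mathbb E_\Omega|\delta|^q\le C_q\epsilon^{q/2}$ for $q\ge1$. On $\{|\delta|\le1/2\}$, (8) gives $|R''|\le Cw|\delta|^3$ and $|R'|\le Cw|\delta|$, which suffices.

On $\{|\delta|>1/2\}$, Lemma 4 and (7) force $A_i+A_j\ge c$. Thus, with $q=L+2$,
$$
|R''|+|R'|\le Cr\delta^2\le Cr(A_i+A_j)^{2q}.
$$
The mean of the right side is at most $Cr(\epsilon/r)^q\le Cw\epsilon^2$, because $w\ge cr^{1-L}$. ∎

**Lemma 6.** *Let $(g_{ij})$ be nonrandom and symmetric.*

*(a) If $|g_{ij}|\le C$, then $\sum g_{ij}w_{ij}\delta_i\delta_j=O_p(\omega^2)$.*

*(b) If $|g_{ij}|\le C/\lambda_n$ and $\sum|g_{ij}|w_{ij}\le C$, then $\sum g_{ij}(\check w_{ij}-w_{ij})=o_p(1)$.*

*Proof.* (a) Let $G=(g_{ij}k_{ij})$ and $y_i^1=\theta_i\delta_i^1$. Twice the sum equals $(y+y^1)^\top G(y+y^1)$. The term $y^\top Gy$ is a quadratic form in $\xi$ with coefficients $O(s^{-2})$. Its mean and variance are bounded by Lemma 3. Each $(Gy)_i$ is standard, so Lemma 4 and (7) give
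$$
\mathbb E_\Omega\sum_i|y_i^1|\,(1+|(Gy)_i|)\le C\omega .
$$
Hence $\|y^1\|_1=O_p(\omega)$, and the other terms are $O_p(\omega)$ and $O_p(\omega^2)$.

(b) Insert the second expansion of Lemma 5. The term $\sum g_{ij}w_{ij}(\delta_i^0+\delta_j^0)$ has mean zero. Its variance is at most
$$
C\sum_iv_i^{-1}\Big(\sum_{j\ne i}g_{ij}w_{ij}\Big)^2\le C\sum g_{ij}^2w_{ij}\le C/\lambda_n .
$$
The terms involving $\delta_i^1+\delta_j^1$ and $R'_{ij}$ are $O_p(\rho_n^{1/2})$. The product term is $O_p(\omega^2/\lambda_n)=o_p(1)$ by (a). ∎

### 7.4 Proofs of Theorems 1–3

Fix a unit vector $\phi\in\mathbb R^p$ and put $f_{ij}=\phi^\top H^{-1/2}\tilde z_{ij}$. Then
$$
\sum w_{ij}f_{ij}^2=1,\qquad\sum_{j\ne i}w_{ij}f_{ij}=0,\qquad|f_{ij}|\le C\lambda_n^{-1/2},\qquad\sum w_{ij}|f_{ij}|\le Cs .
$$
The last two bounds and (7) give
$$
\chi\sum_i\sum_{j\ne i}w_{ij}|f_{ij}|\theta_j/s\le Cb_n,\qquad\sum w_{ij}|f_{ij}|\epsilon_{ij}\le C\omega. \tag{12}
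$$

*Step 1: the profiled equation.* Let $Q_c(\gamma)$ be the left side of the covariate equation in (2), evaluated at the solution of the degree equations for that $\gamma$. Because the degree equations hold, $Q_c(\gamma^*)=\sum\tilde z_{ij}(a_{ij}-\check\mu_{ij})$. Put
$$
\alpha_i=\sum_{j\ne i}f_{ij}w_{ij}h_{ij}=\sum_{j\ne i}f_{ij}\mu''(\pi^*_{ij}).
$$
Multiply the first expansion of Lemma 5 by $f_{ij}$ and sum. The linear terms cancel. By Lemma 6(a) and (12),
$$
\phi^\top H^{-1/2}Q_c(\gamma^*)=\sum f_{ij}\xi_{ij}-\frac12\sum_i\frac{\alpha_i\eta_i^2}{v_i^2}+O_p\big(\omega^2\lambda_n^{-1/2}+\omega\rho_n^{1/2}\big).
$$
The mean of $\frac12\sum_i\alpha_i\eta_i^2/v_i^2$ is $\phi^\top H^{-1/2}B$, which is $O(b_n)$ by (10) and (12). By Lemma 3(c), Cauchy–Schwarz and (10), its variance is at most
$$
C\sum_i\alpha_i^2(v_i^{-2}+v_i^{-3})\le C\sum_i\sum_{j\ne i}w_{ij}f_{ij}^2h_{ij}^2(v_i^{-1}+v_i^{-2})\le C\rho_n .
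$$
Therefore
$$
H^{-1/2}Q_c(\gamma^*)=H^{-1/2}(U-B)+o_p(\omega)=O_p(\omega). \tag{13}
$$

*Step 2: the information at $\gamma^*$.* Let $g_i=\sum_{j\ne i}\check w_{ij}f_{ij}$ for the non-isolated nodes. By (3) with weights $\check w$,
$$
\phi^\top H^{-1/2}\check HH^{-1/2}\phi=\sum\check w_{ij}f_{ij}^2-g^\top\check V^{-1}g .
$$
The first term is $1+o_p(1)$ by Lemma 6(b). For the second, Lemma 5 and $\sum_jk_{ij}f_{ij}\theta_j=0$ give
$$
g_i=\check\theta_i\lambda_n^{-1/2}\{Z_i'+O(\|y^1\|_1)\}+\sum_{j\ne i}R_{ij}'f_{ij},
$$
where $Z_i'=\lambda_n^{1/2}\sum_jk_{ij}f_{ij}y_j$ is standard. We have $\check v_i\asymp s\check\theta_i\asymp d_i$ and $\sum_{j\ne i}|R'_{ij}|\le C\check v_i$. By Lemma 1 and Cauchy–Schwarz,
$$
g^\top\check V^{-1}g\le\frac{C}{\lambda_ns^2}\sum_id_i(Z_i'^2+\|y^1\|_1^2)+C\sum|R_{ij}'|f_{ij}^2=O_p\big(\omega^2/\lambda_n+\rho_n^{1/2}\big).
$$
Since $p$ is fixed and $\phi$ is arbitrary, $H^{-1/2}\check HH^{-1/2}\to I_p$ in probability.

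*Step 3: solving for $\gamma$.* Work on the non-isolated nodes. The solution $\hat\beta_\gamma$ of the degree equations satisfies
$$
\partial\hat\beta_\gamma/\partial\gamma^\top=-V^{-1}\sum w_{ij}T_{ij}z_{ij}^\top,
$$
with the weights evaluated at $(\hat\beta_\gamma,\gamma)$. As long as $e^{\hat\beta_\gamma}$ is within a factor $2$ of $\check\theta$ in each coordinate, it lies in $\mathcal G_8$, and Lemma 1 bounds this derivative. By continuation along rays from $\gamma^*$, the solution exists for $\|\gamma-\gamma^*\|\le c$, and
$$
\|\hat\beta_\gamma-\log\check\theta\|_\infty\le C\|\gamma-\gamma^*\|. \tag{14}
$$
Since $|\mu''|\le C\mu'$, each weight changes by a factor $1+O(\|\gamma-\gamma^*\|)$. By (3), so does the quadratic form of $H(\hat\beta_\gamma,\gamma)=-\partial Q_c/\partial\gamma^\top$.

Consider the map
$$
t\mapsto t+H^{-1/2}Q_c(\gamma^*+H^{-1/2}t)\qquad\text{on the ball }\|t\|\le M'\omega .
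$$
On this ball $\|H^{-1/2}t\|\le M'\rho_n\to0$. By Step 2, the derivative of the map is therefore uniformly $o_p(1)$. By (13), it is a contraction of the ball into itself with probability arbitrarily close to one when $M'$ is large. Its fixed point gives a solution of (2) with
$$
H^{1/2}(\hat\gamma-\gamma^*)=H^{-1/2}Q_c(\gamma^*)+o_p(\omega),\qquad H^{-1/2}\hat HH^{-1/2}=I_p+o_p(1).
$$
The Jacobian there is nonsingular, so the solution is unique. This proves Theorems 1(a) and 2.

*Step 4: the degree parameters.* By (14), $\hat\beta_i-\beta_i^*=\log(1+\delta_i)+O_p(\rho_n)$, uniformly over the non-isolated nodes. An isolated node has $\delta_i=-1$. Lemma 4 gives $|\delta_i|\le C(A_i+\rho_n)$, and Lemma 3(a) gives
$$
\mathbb P(A_i>t)\le4e^{-ct^2D_i},\qquad0<t\le1 .
$$
A union bound with fixed $t$ proves Theorem 1(b). Taking $t=C(\log n/D_i)^{1/2}$ proves Theorem 1(c). Theorem 3 follows from $\delta_i=\eta_i/v_i+O_p(\epsilon_i)$ and $\eta_i/v_i=O_p(\bar d_i^{-1/2})$. ∎

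### 7.5 The linear case with a dominant node

Let $\chi=0$ and, after relabelling, $\theta_1>s/4$. We treat $\beta_1$ as an additional regression coefficient. Freeze $x_1=\theta_1$ and put
$$
\gamma^+=(\gamma,\ \beta_1-\beta_1^*),\qquad z_{ij}^+=(z_{ij},\ 1\{1\in\{i,j\}\}).
$$
The degree equation of node 1 becomes the last covariate equation. Define $H^+$ and $U^+$ accordingly, projecting only on the nodes $i\ge2$.

We first show that $\lambda_{\min}(H^+)\ge c\lambda_n$. For $\phi\in\mathbb R^p$ and $u\in\mathbb R^n$, let
$$
t_{ij}=\phi^\top z_{ij}+u_i+u_j,\qquad\mathcal Q=\sum w_{ij}t_{ij}^2,\qquad m'=\sum_{1<j<i}w_{ij}.
$$
For distinct $i,j>1$ we have $2u_1=t_{1i}+t_{1j}-t_{ij}+O(\|\phi\|)$. Square this, multiply by $w_{ij}$ and sum. Since $\sum_{j\ne1,i}w_{ij}\le Cw_{1i}$, we obtain
$$
m'u_1^2\le C(\mathcal Q+m'\|\phi\|^2). \tag{15}
$$
Choosing $u_1=0$ and $u_j=-\phi^\top z_{1j}$ in (3) shows that $\phi^\top H\phi\le Cm'\|\phi\|^2$, so $\lambda_n\le Cm'$. Also $\mathcal Q\ge\lambda_n\|\phi\|^2$. Thus (15) gives $\mathcal Q\ge c\lambda_n(\|\phi\|^2+u_1^2)$, as claimed.

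In the definition of $\mathcal G_\ell$, replace the constraint on $\sigma$ by $x_1=\theta_1$. Index $\Phi$, $V$ and $P$ by $i\ge2$. On $\mathcal G_8$ we have $w_{1i}\ge csx_i$, so $v_i\asymp\Phi_i(x)\asymp sx_i$ and the row sums of $P$ are at most $1-c$. Hence $\|(I+P)^{-1}\|_\infty\le C$, and Lemma 1 holds.

That lemma was the only use of the constraint on $\sigma$. Sections 7.1–7.4 therefore apply to $\gamma^+$, with $y_1=\delta_1=\delta_1^0=0$. They give the assertions about nodes $i\ge2$, the consistency of $\hat H^+$, and
$$
\hat\gamma^+-(\gamma^*,0)=(H^+)^{-1}U^++r,\qquad r^\top H^+r=o_p(1).
$$
The first $p$ coordinates of $(H^+)^{-1}U^+$ are $H^{-1}U$, since both are the coefficient of $z$ in the same weighted regression. The matrices $H$ and $\hat H$ are Schur complements of $H^+$ and $\hat H^+$. This gives Theorems 1(a) and 2.

Finally, $\hat\beta_1-\beta_1^*=O_p(\lambda_n^{-1/2})$. Also $\eta_1/v_1=O_p(\lambda_n^{-1/2})$, because $v_1\ge cm'$. This gives the assertions about node 1. ∎

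We record a deterministic consequence for later use:
$$
\text{if }w_{ij}\asymp\theta_i\theta_j,\text{ then the minimizer in (3) satisfies }\|u\|_\infty\le C\|\phi\|. \tag{16}
$$
For $\theta_{\max}\le s/4$, this follows from the proof of (9). Otherwise (15) bounds $u_1$, and the version of Lemma 1 above bounds the other coordinates.

### 7.6 Proof of Proposition 1

For an array $g$, let $\mathcal Ag=(u,\phi)$ be its weighted regression coefficients on $(T_{ij},z_{ij})$:
$$
\phi=H^{-1}\sum w_{ij}\tilde z_{ij}g_{ij},\qquad u=V^{-1}\sum w_{ij}T_{ij}(g_{ij}-z_{ij}^\top\phi).
$$
Use the norm $\|(u,\phi)\|_*=2\|u\|_\infty+\kappa_n\|\phi\|$. The proof of (9) applies with $c_0=b_{n0}/(2b_{n1})$. Also $\|\phi\|^2\le\lambda_n^{-1}\sum w_{ij}g_{ij}^2$. Hence
$$
\|\mathcal Ag\|_*\le C\Pi_n\max|g_{ij}|.
$$

Let $r_n=\{\log n/(nb_{n0})\}^{1/2}$. Since $V\succeq(n-2)b_{n0}I$, each $(V^{-1}\eta)_i$ is a linear form in $\xi$ with coefficients $O(1/(nb_{n0}))$. The $w$-weighted sum of their squares is $(V^{-1})_{ii}=O(1/(nb_{n0}))$. Lemma 3(a), which uses only Condition 2, gives $\|V^{-1}\eta\|_\infty=O_p(r_n)$. Further, $H^{-1}U=O_p(\lambda_n^{-1/2})$, and for large $n$,
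$$
(b_{n1}/b_{n0})\kappa_n\lambda_n^{-1/2}\le\Pi_n/(n\sqrt{b_{n1}})\le r_n .
$$
Therefore $\|\mathcal A(\xi/w)\|_*=O_p(r_n)$.

Put $\Delta=(\beta-\beta^*,\gamma-\gamma^*)$ and $t_{ij}=\pi_{ij}-\pi_{ij}^*$. Equations (2) read $\Delta=\mathcal A(\xi/w)-\mathcal Ag(\Delta)$, where
$$
g_{ij}(\Delta)=\{\mu(\pi_{ij}^*+t_{ij})-\mu(\pi_{ij}^*)-w_{ij}t_{ij}\}/w_{ij}.
$$
For $\|\Delta\|_*\le1/K_n$ we have $|g_{ij}(\Delta)|\le K_n\|\Delta\|_*^2$. Since $K_n\Pi_nr_n\to0$, on the event $\|\mathcal A(\xi/w)\|_*\le Mr_n$ the right side maps the ball of radius $2Mr_n$ into itself for large $n$. Brouwer's theorem gives a solution in that ball. There $\hat w_{ij}\ge w_{ij}/2$, so the Jacobian is nonsingular and the solution is unique. ∎

### 7.7 Proofs of Corollaries 1–3

*Normal limits.* By Lemma 1 or (16), $\max|f_{ij}|\to0$. Then (6) gives $\log\mathbb E\exp(t\sum f_{ij}\xi_{ij})\to t^2/2$ for every $t$. So $H^{-1/2}U\to N(0,I_p)$ in distribution. With Theorems 1 and 2, this proves Corollary 2 and part (a) of Corollary 3.

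*Bias correction.* In Corollary 1, $X$ and $\omega$ are bounded. It remains to show that $H^{-1/2}(\hat B-B)=o_p(1)$. Let $\nu_i=\sum_jk_{ij}\theta_j\asymp s$ and
$$
G_{ij}=\frac{h_{ij}}{v_i}=-\frac{2\theta_j}{\nu_i\,(e^{-z_{ij}^\top\gamma^*}+\theta_i\theta_j)}=O(1/s).
$$
In this paragraph, sums run over ordered pairs. We have
$$
2\phi^\top H^{-1/2}B=\sum w_{ij}f_{ij}G_{ij},\qquad2\phi^\top H^{-1/2}\hat B=\sum\hat w_{ij}\hat f_{ij}\hat G_{ij},
$$
where $\hat f_{ij}=\phi^\top H^{-1/2}\hat{\tilde z}_{ij}$. Lemma 4, the definition of $\Omega$ and (14) give $\max_i|e^{\hat\beta_i}-\theta_i|=o_p(1)$. With $\|y^1\|_1=O_p(1)$, it follows that $\hat\nu_i-\nu_i=Z_i+o_p(s)$ uniformly. Lemma 1 gives $\hat\nu_i\asymp s$ and $\hat v_i\asymp d_i$. Hence
$$
\sum\hat w_{ij}(\hat G_{ij}-G_{ij})^2\le o_p(1)+Cs^{-4}\sum_id_iZ_i^2=o_p(1).
$$
Since $\hat f$ is the residual of $f$ under the weights $\hat w$, Steps 2 and 3 give
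$$
\sum\hat w_{ij}(\hat f_{ij}-f_{ij})^2=\sum\hat w_{ij}f_{ij}^2-\sum\hat w_{ij}\hat f_{ij}^2=o_p(1).
$$
Also $\sum\hat w_{ij}G_{ij}^2=O_p(1)$, and $\hat w_{ij}=(1+o_p(1))\check w_{ij}$ uniformly. By Cauchy–Schwarz,
$$
\sum\hat w_{ij}\hat f_{ij}\hat G_{ij}=\sum\check w_{ij}f_{ij}G_{ij}+o_p(1).
$$
Lemma 6(b), with $g_{ij}=f_{ij}(G_{ij}+G_{ji})$, allows us to replace $\check w$ by $w$. This proves Corollary 1(a).

*Necessity of (5).* Sufficiency is Theorem 1(b). Suppose that $\|\hat\beta-\beta^*\|_\infty=o_p(1)$. In both settings $v_i\asymp\bar d_i$ and $\mathbb P(d_i=0)\ge e^{-C\bar d_i}$, so $\min_iv_i\to\infty$. Since $\hat\gamma$ is consistent and $0<(\log\mu)'\le1$, the degree equations give $\max_i|\eta_i|/v_i=o_p(1)$.

Split the nodes into two sets so that the total $w$-weight between them is maximal. Let $Y_i$ be the sum of $a_{ij}$ over the nodes $j$ on the other side from $i$. By maximality, $v_i/2\le\operatorname{Var}Y_i\le v_i$.

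Fix $t\in(0,1/2]$ and tilt the law of $Y_i$ by $e^{\pm tY_i}$. By (6), the mean moves by at least $tv_i/4$ in the corresponding direction. The variance stays below $2v_i$, and the likelihood ratio has second moment at most $e^{Ct^2v_i}$. For any real $x$, one of the two tilted laws therefore gives probability at least $1/2$ to $\{|Y_i-x|>tv_i/8\}$ when $n$ is large. By Cauchy–Schwarz,
$$
\inf_x\mathbb P(|Y_i-x|>tv_i/8)\ge\tfrac14e^{-Ct^2v_i}.
$$
For either side $I$, the variables $Y_i$, $i\in I$, are independent of each other and of the edges inside $I$. Thus
$$
\mathbb P(|\eta_i|\le tv_i/8\text{ for all }i\in I)\le\exp\Big(-\frac14\sum_{i\in I}e^{-Ct^2v_i}\Big).
$$
The left side tends to one. Since $t$ is arbitrarily small, (5) follows.

*Necessity of $\lambda_n\to\infty$.* In both settings $w_{ij}\asymp\theta_i\theta_j$. Let $\phi$ be a unit eigenvector for $\lambda_n$, and let $u$ be the minimizer in (3). Put $(\beta',\gamma')=(\beta^*+u,\gamma^*+\phi)$. By (16), $\|u\|_\infty\le C$, and the index shifts $t_{ij}=\phi^\top\tilde z_{ij}$ are bounded. By (6),
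$$
\log\mathbb E\Big(\frac{d\mathbb P'}{d\mathbb P}\Big)^2=\sum\{\Psi(\pi^*_{ij}+2t_{ij})-2\Psi(\pi^*_{ij}+t_{ij})+\Psi(\pi^*_{ij})\}\le C\lambda_n .
$$
Along a subsequence with bounded $\lambda_n$, every event $E$ therefore satisfies $\mathbb P'(E)\le C\,\mathbb P(E)^{1/2}$. An estimator that is consistent under $\mathbb P$ then stays near $\gamma^*$ under $\mathbb P'$ as well, so it is inconsistent under $\mathbb P'$. ∎

### 7.8 Proof of Proposition 2

The non-hub nodes carry half of $s$ and satisfy $\theta_j\theta_{\max}=1$, which gives Condition 3. A pair with exactly one hub has $\pi_{ij}^*=z_{ij}=\pm1$. For such a pair, $w_{ij}=w_0$ and $z_{ij}\mu''(\pi_{ij}^*)=-w_0\tanh(1/2)$. The signs are balanced, so $\tilde z=z$ and $H=w_0kN$. Hence $\rho_n\asymp1/k$.

Let $k\to\infty$ with $k=o(N)$. A hub has $v_i\ge Nw_0$. Any other node has
$$
v_i=kw_0+(N-1)\frac{k/N}{(1+k/N)^2}\sim k(1+w_0).
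$$
Since $\operatorname{Var}(d_i)=v_i$, it follows that
$$
B\sim-\frac{Nw_0\tanh(1/2)}{2(1+w_0)}.
$$
Theorem 2 gives $\hat\gamma-\gamma^*=-B/H+O_p((kN)^{-1/2})+o_p(1/k)$, which is the stated limit.

Suppose that $\hat\gamma$ were consistent for infinitely many fixed $k$. For each of them choose $N_k\ge k^2$ such that, with probability at least $1-1/k$, the estimator exists and $|\hat\gamma-\gamma^*|\le k^{-2}$. Along $(k,N_k)$ we would have $k(\hat\gamma-\gamma^*)\to0$ in probability, contradicting the limit just proved. ∎
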